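\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmbis}{Theorem 1 bis}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand\Pp{{\mathbb P}}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\OS{{\cal O}_S}
\newcommand\hh{{\mathfrak h}}
\newcommand\RR{{\cal R}}
\newcommand\y{{\bf y}}

\title{Exceptional curves and the number of integral points on a cubic surface minus six lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corvaja and Zannier proved that the integral points on a smooth cubic surface, deprived of two triangles of lines, are not Zariski-dense. We determine, on every such surface, the curves which can carry infinitely many integral points; their degree is at most four. We bound effectively the number of the remaining points. We also show that these points lie in at most $c^{\#S}$ planes, where $c$ depends neither on the number field nor on the primes in $S$.
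\end{abstract}

\section{Introduction}

Let $\tilde X\subset\Pp_3$ be a smooth cubic surface over a number field. Let $H_1,H_2$ be plane sections whose union consists of six lines, no three of them concurrent, and put $X=\tilde X\setminus(H_1\cup H_2)$. By \cite[Theorem 1]{cz10}, the $S$-integral points of $X$ are not Zariski-dense. (The condition on concurrent lines is not written in that statement, but its proof uses it; see \S\ref{families}.) We study two questions left open by this theorem: which curves carry the infinite families of integral points, and how many points lie outside them.

For the unit equation $x+y+z=1$ both answers are known. The infinite families lie on three lines, and there are at most $c^{\#S}$ other solutions \cite{ess}. The count exploits the group law of the torus, for which $X$ offers no substitute. The quantitative Subspace Theorem bounds the number of auxiliary curves containing the points, but not the heights of these curves. For general Diophantine inequalities, counting the solutions outside the exceptional subspace is an open problem \cite[\S1]{ef}.

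\medskip

We fix notation. After a finite extension of the ground field and a linear change of coordinates (Lemma \ref{normal}), the surface is given by
\begin{equation}\label{X}
x_1+x_2+x_3=u+w,\qquad x_1x_2x_3=uwM,\qquad M=\mu_1x_1+\mu_2x_2+\mu_3x_3+\nu u,
\end{equation}
and $H_1,H_2$ are cut out by $u=0$ and $w=0$. This change respects integral points once finitely many places are added to $S$, so we work with (\ref{X}) throughout. Let $H_M$ be the absolute height of $(1:\mu_1:\mu_2:\mu_3:\nu)$ and put $\hh=1+\log H_M$.

Let $k$ be any number field containing the coefficients, of degree $d$ and discriminant $\Delta_k$. Let $S$ be a set of $s$ places of $k$ including the archimedean ones, and $N_S$ the product of the norms of its finite places. On $X$ we normalize $w=1$ and write $t=u/w$. Then $X(\OS)$ is the set of solutions of (\ref{X}) with $x_1,x_2,x_3\in\OS$ and $t\in\OS^*$.

The {\it places at infinity} of an irreducible curve $Y\subset X$ over $\bar k$ are the points of its smooth complete model lying above $H_1\cup H_2$. Let $Z$ be the union of the curves, of any genus, with at most two places at infinity. The letter $C$ always stands for an effectively computable {\it absolute} constant.

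\begin{theorem}\label{count}
The set $Z$ is a finite union of rational curves of degree at most four, and
$$
\#\big(X(\OS)\setminus Z\big)\leq\big((2s)^s\,|\Delta_k|\,N_S\,H_M\big)^{Cs}.
$$
\end{theorem}

No component of $Z$ can be omitted, and the degree four occurs (Theorem \ref{sharp}). The complex-analytic counterpart is the following.

\begin{thmbis}
For a smooth surface {\rm(\ref{X})} over $\C$, every non-constant holomorphic map $\C\to X$ has its image in a component of $Z$.
\end{thmbis}

If we count planes instead of points, the field and the primes disappear from the bound.

\begin{theorem}\label{planes}
The set $X(\OS)\setminus Z$ is contained in the union of at most $(C\hh)^s$ planes.
\end{theorem}

The curves in $Z$ can be written down.

\begin{theorem}\label{curves}
The set $Z$ consists of the twenty-one lines of $X$ and of those curves in the following table which lie on $X$, up to permuting the $x_i$ and exchanging $u$ with $w$. Here $T$ is the parameter, $\alpha,\beta$ are constants, and $n\in\{2,3,4\}$.
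$$
\begin{array}{c|c|c|c|c}
 & t & x_1 & x_2 & x_3\\ \hline
(a_n) & T^n & 1+\alpha T & T^n+\beta T^{n-1} & -\alpha T-\beta T^{n-1}\\
(b) & T^3 & 1+\alpha T & T^3-\beta T^2-\alpha T & \beta T^2\\
(c) & T^2 & 1-(\alpha+\beta)T+T^2 & \alpha T & \beta T\\
(d) & T^2 & T^2 & \alpha T+\beta & 1-\beta-\alpha T\\
(e) & \alpha & 1+\alpha-T-\beta/T & T & \beta/T
\end{array}
$$
Only finitely many of these curves lie on $X$. For $M$ outside a proper Zariski-closed subset of $\A^4$, the set $Z$ consists of the lines alone.
\end{theorem}

The last assertion was stated without proof in \cite{cz10}.

One would like a bound $c^s$ for the number of {\it points}, as for the unit equation. We have not obtained this unconditionally. The only obstacle is a class of plane sections, and a uniformity theorem of Caporaso, Harris and Mazur \cite{chm} disposes of them under the Bombieri--Lang conjecture.

\begin{corollary}\label{lang}
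Assume that rational points on varieties of general type over number fields are never Zariski-dense. Then $\#(X(\OS)\setminus Z)\leq c^s$, with $c$ depending only on $X$ and $k$.
\end{corollary}

Let us compare these statements with earlier work. The method of \cite{cz04}, on which \cite{cz10} rests, was generalized by Ru and Vojta \cite{rv}. With that generalization, Rousseau, Turchet and Wang \cite{rtw} extended the six-line theorem to higher dimension, with an unspecified exceptional set independent of $k$ and $S$. These results do not bound the number of points outside the exceptional set, and we know of no such bound for $X$ in the published literature. For {\it curves} with three places at infinity, Corvaja and Zannier \cite{cz03} gave a bound depending on the height of the curve.

In December 2026, proofs of effective forms of Vojta's conjecture for points of bounded degree were announced by Alp\"oge and a collaborator, and by OpenAI; see the account in \cite[\S1]{levin}. We have not seen these proofs and use nothing from them. If confirmed, they would make Corollary \ref{lang} unconditional. They would also bound the heights of the points, which we do not, and so improve the dependence on $S$ in Theorem \ref{count} for fixed $X$ and $d$. On the other hand, the conjecture does not say what $Z$ is, and its constants depend on the degree, whereas those in Theorems \ref{count} and \ref{planes} are absolute.

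\medskip

The main new step is to count integral points on a curve of bounded degree in $X$ {\it independently of the height of the curve}. For a non-planar curve we use the tightest cluster of its integral points as a system of coordinates. For a plane curve, too large a cluster produces an approximate solution of the two-variable unit equation, and linear forms in logarithms then bound the height of the plane.

The counting is carried out in \S\ref{proofs}. In \S\ref{geometry} we classify the curves in $Z$. In \S\ref{families} we show that they do carry infinite families, and discuss the limits of the method.

\section{Proofs of the counting theorems}\label{proofs}

Put $\Phi=x_1x_2x_3-uwM$. The lines in $H_1$ and $H_2$ are $D_i:x_i=u=0$ and $D'_i:x_i=w=0$. The line $\ell_0:u=w=0$ meets $\tilde X$ in the three points $B_i=D_i\cap D_i'$. Let $V_i$ and $V'_i$ be the vertices of the two triangles opposite to $D_i$ and $D_i'$. Smoothness at these vertices means that
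\begin{equation}\label{mu}
\mu_i\neq0,\qquad \mu_i+\nu\neq0\qquad(i=1,2,3).
\end{equation}
Every line of $X$ belongs to $Z$. In particular $x_1x_2x_3$ does not vanish on $\RR:=X(\OS)\setminus Z$.

Absolute values are normalized to give the product formula and the absolute logarithmic height $h$, and $\|\cdot\|_v$ is the maximum norm. We often drop the index $v$. Constants in $O(\cdot)$ are absolute and effective, and $C$ may change from line to line. For quantities depending on $v$, we write $a\ll b$ if $a\leq e^{\gamma_v}b$ with $\gamma_v\geq0$ and $\sum_v\gamma_v=O(\hh)$.

We use three standard facts, in which $\rho\geq1$.
\begin{itemize}
\item Consider a solvable system of polynomial equations and inequations, of bounded degree in boundedly many unknowns, with coefficients of height $O(\rho)$. It has a solution of height $O(\rho)$ in an extension of bounded degree, and its isolated solutions have height $O(\rho)$. This follows from the arithmetic B\'ezout theorem \cite{bgs}. For example, the lines of $\tilde X$ have height $O(\hh)$.
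\item A ball of radius $\rho$ in a normed space of dimension $n$ is covered by $(C\rho)^n$ sets of diameter at most $1$.
\item The field $k$ has at most $e^{Cd\rho}$ elements of height $\leq\rho$ \cite{lm}. As $d\leq2s$, the previous fact then shows that there are at most $(C\rho)^s$ elements of $\OS^*$ of height $\leq\rho$.
\end{itemize}

The two deep tools are the following. The first is a weak form of Evertse's quantitative Subspace Theorem \cite{ev}; see also \cite[\S3]{ef}.

\begin{thmA}
Given $n,n'$ and $\delta>0$, there is an effective $c=c(n,n',\delta)$ with the following property. Let $\cal B$ be a collection of at most $n'$ bases of the linear forms on $k^n$, with coefficients of height $\leq\rho$, where $\rho\geq 1$. Then the vectors $\y\in k^n\setminus\{0\}$ with $h(\y)\geq c\rho$ and
\begin{equation}\label{sub}
\sum_{v\in S}\min_{B\in\cal B}\log\prod_{F\in B}|F(\y)|_v+n\sum_{v\notin S}\log\|\y\|_v\leq-\delta h(\y)
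\end{equation}
lie in at most $c^s$ proper subspaces.
\end{thmA}

In \cite{ev} a basis is fixed at each place and its determinant appears in the inequality. The $(n')^s$ choices and the determinants are absorbed here in $c$.

The second tool is \cite[Theorem 1]{gy} together with \cite[Lemma 1]{bg}, after inserting the usual estimate for the $S$-regulator. Put $\Theta=\big((2s)^s|\Delta_k|N_S\big)^{C}$ with $C$ sufficiently large.

\begin{thmB}
If $\alpha x+\beta y=1$ with $\alpha,\beta\in k^*$ and $x,y\in\OS^*$, then $h(x),h(y)\leq\Theta\max(1,h(\alpha),h(\beta))$. Moreover $\OS^*$ has a fundamental system of units of height at most $\Theta$.
\end{thmB}

By the second assertion, any $z\in k^*$ is an $S$-unit times an element of height at most $\sum_{v\notin S}|\log|z|_v|+s\Theta$. Let $e=(e_1,e_2,e_3)\in(k^*)^3$ have $e_1+e_2+e_3=0$. Applying this to $-e_1/e_3$ and $-e_2/e_3$, and enlarging the exponent in $\Theta$, we get
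\begin{equation}\label{baker}
h(e_1:e_2:e_3)\leq\Theta\Big(1+\sum_{v\notin S}\log\frac{\|e\|_v^3}{|e_1e_2e_3|_v}\Big).
\end{equation}

We begin with a local inequality.

\begin{lemma}\label{local}
Let $P\in\tilde X(\bar k_v)$ and order the indices so that $|x_a|\leq|x_b|\leq|x_c|$ at $P$. Then
$$
\|P\|\ll\max(|x_b|,|u|,|w|),\qquad |x_ax_b|\ll|uw|.
$$
\end{lemma}

\begin{proof}
The linear equation in (\ref{X}) gives the first inequality, and also $\|P\|\ll\max(|x_c|,\min(|u|,|w|))$. If $|x_c|\geq\min(|u|,|w|)$, then $\|P\|\ll|x_c|$, and we conclude from $|x_ax_bx_c|\ll|uw|\,\|P\|$. Otherwise $|x_ax_b|\leq|uw|$ trivially.
\end{proof}

The next statement is a quantitative version of the argument of \cite{cz04,cz10}. It turns out that cubic forms suffice.

\begin{proposition}\label{cover}
The points of $X(\OS)$ of height at least $C\hh$ lie on at most $C^s$ irreducible curves of $X$ of degree at most $9$.
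\end{proposition}

\begin{proof}
Cubic forms on $\Pp_3$ modulo $\Phi$ form a space of dimension $19$. In the coordinates $x_a,x_b,u,w$, the monomials $x_ax_b^2$, $u^2w$, $uw^2$ occur in $\Phi$ with coefficients $-1$, $-(\mu_c+\nu)$, $-\mu_c$, which are nonzero by (\ref{mu}). Removing any one of them from the twenty cubic monomials therefore leaves a basis. Let $\cal B$ be the collection of these bases. Let $\y$ be the value at $P\in X(\OS)$ of the basis omitting $x_1x_2^2$. Then $\y\in\OS^{19}$ and $h(\y)=3h(P)+O(1)$.

For $v\in S$ order the indices as in Lemma \ref{local}. Remove $x_ax_b^2$, $u^2w$ or $uw^2$, according as the largest of $|x_b|,|u|,|w|$ is the first, the second or the third. The product of all twenty monomials is $(x_ax_buw)^{15}$. By the lemma, the product of the remaining nineteen has absolute value $\ll|uw|^{29}/\|P\|$.

Since $u,w$ are $S$-units, the left side of (\ref{sub}) is at most $-h(P)+O(\hh)$. So Theorem A applies with $\delta=1/4$ and $\rho=O(\hh)$. Each resulting subspace gives a cubic form not vanishing identically on $\tilde X$, which cuts out a curve of degree $9$.
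\end{proof}

Points which are large compared with the curve containing them are counted as in \cite{cz02,cz03}. We include a proof, since we must allow denominators and need absolute constants.

\begin{lemma}\label{large}
Let $Y\subset\A^4$ be a geometrically irreducible curve over $k$ of degree at most $18$, whose smooth complete model has at least three points above the hyperplane at infinity. Suppose $Y$ is defined by equations of degree at most $18$ and height at most $\rho$, where $\rho\geq1$. Then all but $C^s$ of the points $P\in Y(k)$ with $\sum_{v\notin S}\log^+\|P\|_v\leq\rho$ satisfy $h(P)\leq C\rho$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_p$ be the points at infinity, and $r_j$ the order of pole of a general linear form at $Q_j$, so that $\sum r_j=\deg Y$. Polynomials of degree $\leq N$ restrict on $Y$ to a space of dimension at least $N\deg Y-C$, as one sees by projecting to a plane. Requiring a pole of order at most $N$ at $Q_j$ imposes at most $N(r_j-1)$ conditions. As $p\geq3$, for a suitable absolute $N$ we obtain a space $W$ of dimension $n=2N+2$ of such functions, with poles of order at most $N$ at every $Q_j$.

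For each $j$ choose a basis of $W$ whose elements have distinct orders at $Q_j$, and let $\Psi_j$ be their product. The order of $\Psi_j$ at $Q_j$ is at least $n(n-1)/2-nN>0$. After rescaling the bases, $f=\sum_j1/\Psi_j$ has a pole at every $Q_j$. Hence each coordinate function satisfies a monic equation over $\bar k[f]$ of bounded degree.

From now on we only use that the $p$ bases are bases of one space of functions on $Y$, given by polynomials of degree $\leq N$, and that these monic equations hold. Identities on $Y$ can be tested at boundedly many points of height $O(\rho)$. So these requirements form a system of the kind recalled above, and we may choose all the data of height $O(\rho)$ over an extension of bounded degree. Replacing $k$ by this extension multiplies $s$ by a bounded factor.

Discard the boundedly many zeros of the $\Psi_j$. The monic equations give $\log^+\|P\|_v\leq C\log^+|f(P)|_v+\gamma_v$, with $\gamma_v\geq0$ and $\sum_v\gamma_v=O(\rho)$. Distinguishing whether or not $|f(P)|_v\geq1$, we deduce
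$$
\min_j\log|\Psi_j(P)|_v\leq-C^{-1}\log^+\|P\|_v+\gamma'_v,\qquad \gamma_v'\geq0,\quad\sum_v\gamma_v'=O(\rho).
$$
Let $\y$ be the value at $P$ of the first basis. The left side of (\ref{sub}) is then at most $-h(P)/C+O(\rho)$. Also $h(\y)$ and $h(P)$ are bounded by constant multiples of each other, up to $O(\rho)$. By Theorem A, the points with $h(P)>C\rho$ are zeros of one of $C^s$ nonzero elements of $W$, each of which has at most $18N$ zeros.
\end{proof}

To treat the other points we put, for $P\in\RR$,
$$
\Lambda(P)=\big(\log|f(P)|_v\big)_{v\in S,\ f\in\{x_1,x_2,x_3,t\}}\in\R^{4s},
$$
and give $\R^{4s}$ the norm $\|\cdot\|_1$. By the {\it diameter} of a subset of $\RR$ we mean that of its image. An irreducible curve of degree $\leq9$ with more than $81$ points over $k$ is defined over $k$, so we may assume this below.

\begin{proposition}\label{space}
Let $Y\subset X$ be an irreducible curve of degree at most $9$. If $Y$ is not planar, then $\#(\RR\cap Y)\leq(C\hh)^s$. If $t$ is constant on $Y$, then $\#(\RR\cap Y)\leq e^{Cs\hh}$.
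\end{proposition}

\begin{proof}
We may suppose that $\RR\cap Y$ has at least $82$ points; in particular $Y\not\subset Z$. View the points as vectors $(x_1,x_2,x_3,t,1)$. They span a space $V$ of dimension $m=4$ in the first case and $m=3$ in the second, and any ten of them span $V$.

Let $\rho_0$ be the infimum of the diameters of the subsets of $\RR\cap Y$ with $82$ elements, and put $\rho=\rho_0+\hh$. Choose such a subset $\cal C$ of diameter at most $\rho$, and a basis $P_1,\dots,P_m\in\cal C$ of $V$. Write each point of $Y$ as $P=\sum c_j(P)P_j$; then $\sum c_j(P)=1$.

\smallskip
{\it The new coordinates are small on $\cal C$.} Compute determinants on $V$ in the coordinates $(x_a,x_b,u,w)$ if $m=4$, and $(x_a,x_b,w)$ if $m=3$. Up to sign, they do not depend on the pair $a\neq b$. At each $v\in S$ choose the pair given by Lemma \ref{local} for $P_1$. The product of the $m$ coordinates of $P_1$ then has absolute value $\ll|t(P_1)|_v^{m-2}$. Since $t(P_1)$ is an $S$-unit and $\cal C$ has diameter $\leq\rho$,
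$$
\sum_{v\in S}\ \max_{Q_1,\dots,Q_m\in\cal C}\log|\det(Q_1,\dots,Q_m)|_v\leq C\rho .
$$
Determinants of integral points are $S$-integers. Cramer's rule and the product formula therefore give
$$
h(c(P))\leq C\rho\quad(P\in{\cal C}),\qquad\sum_{v\notin S}\log^+\|c(P)\|_v\leq C\rho\quad(P\in\RR\cap Y).
$$

The curve $c(Y)$ is cut out by the polynomials of degree $\leq9$ vanishing on the $82$ points of $c({\cal C})$, so it has equations of height $O(\rho)$. The function $\sigma=t/t(P_1)$ is a linear form in the $c_j$ with coefficients of height $O(\rho)$. Apply Lemma \ref{large} to the image of $Y$ under $(c_1,\dots,c_{m-1},1/\sigma)$, whose points at infinity are exactly the places at infinity of $Y$. We find that all but $C^s$ points of $\RR\cap Y$ belong to
$$
{\cal P}=\{P\in\RR\cap Y:\ h(c(P))\leq C\rho\}.
$$

Suppose $\rho_0\leq\hh$. Then $\#{\cal P}\leq e^{Cd\hh}\leq e^{2Cs\hh}$. If $m=4$, the function $\sigma$ is at most nine-to-one and takes on $\cal P$ unit values of height $O(\hh)$, so $\#{\cal P}\leq(C\hh)^s$. We may thus assume $\rho_0>\hh$, so that $\rho<2\rho_0$.

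\smallskip
{\it Almost all of $\cal P$ lies in a ball of radius $O(\rho)$.} Take positive parts and minima of vectors coordinatewise. From $P=\sum c_j(P)P_j$ we get
$$
\|(\Lambda(P)-\Lambda(P_1))^+\|_1\leq C\rho\qquad(P\in{\cal P}).
$$
Put $\delta(P)=(\Lambda(P_1)-\Lambda(P))^+$. If $Q_1,\dots,Q_m\in\cal P$ are linearly independent, then $P_1$ is a combination of them with coefficients of height $O(\rho)$. Hence $\|\min_j\delta(Q_j)\|_1\leq C\rho$.

Divide the points with $\delta(P)\neq0$ into $C^s$ classes, in each of which the vectors $\delta(P)/\|\delta(P)\|_1$ are within distance $1/8$ of one another. For $Q_1,\dots,Q_m$ in one class,
$$
\|\min_j\delta(Q_j)\|_1\geq\tfrac58\min_j\|\delta(Q_j)\|_1 .
$$
So, for a suitable $C$, the points of a class with $\|\delta(P)\|_1>C\rho$ do not span $V$, and there are at most nine of them.

Apart from $C^s$ points, $\Lambda({\cal P})$ thus lies in a ball of radius $O(\rho_0)$. This ball is covered by $C^s$ sets of diameter less than $\rho_0$. By the definition of $\rho_0$, each of them accounts for at most $81$ points.
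\end{proof}

The determinant estimate above is not available on a general plane. We replace it by the following lemma, an elementary case of Zhang's inequality between the height of a curve and the heights of its points \cite{zhang}; compare also \cite{bz}. Given positive numbers $A_v$, almost all equal to $1$, and $G=\sum g_{ab}\sigma^az^b$, put $\|G\|_{A,v}=\max|g_{ab}|_vA_v^b$.

\begin{lemma}\label{relation}
Let $G\in k[\sigma,z]$ be absolutely irreducible, of degree at most $3$ in each variable and of degree $n\geq1$ in $z$. Let $r\geq6$ be an integer and $L\geq|\sum_v\log A_v|$. Suppose $G$ has more than $6r^2$ zeros $(\sigma,z)\in k^2$ with
$$
h(\sigma)+\sum_v\log^+(|z|_v/A_v)\leq L/r^2 .
$$
Then, for every nonzero coefficient $g_{an}$ of $G$,
$$
\sum_v\log\frac{\|G\|_{A,v}}{|g_{an}|_vA_v^n}\leq C(L/r+1).
$$
\end{lemma}

Note that every term of the last sum is non-negative.

\begin{proof}
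Let $E$ be the set of monomials $\sigma^az^b$ with $a<r^2$, $b<r$. Let $E'$ be the subset with $a<r^2-\deg_\sigma G$, $b<r-n$. For a set $I$ of monomials, let $b(I)$ be the sum of their exponents of $z$. Then
$$
\#E'\geq r^3/4,\qquad q:=\#E-\#E'=O(r^2),\qquad b(E)-b(E')=n\,\#E'+O(r^2).
$$

By B\'ezout's theorem on $\Pp_1\times\Pp_1$, a combination of the monomials in $E$ which vanishes at all the given zeros is divisible by $G$. So the span of $GE'$ is the kernel of the evaluation matrix at $q$ suitable zeros. Let $p_I$ be the maximal minors of the coefficient matrix of the polynomials in $GE'$, indexed by subsets $I\subset E$. Up to sign and a common factor in $k^*$, they equal the complementary minors of the evaluation matrix. Estimating the latter row by row, and using the product formula, we get
$$
\sum_v\log\max_I|p_I|_vA_v^{b(I)}\leq b(E)\sum_v\log A_v+qL+\log q! .
$$

For a lower bound at $v$, extend scalars and rescale $z$ and $G$ so that $A_v=\|G\|_{A,v}=1$. If $v$ is finite, multiplication by $G$ remains injective over the residue field, so $\max|p_I|_v=1$.

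If $v$ is infinite, use the Euclidean norm of coefficients and order $E'$ lexicographically. The distance from an element of $GE'$ to the span of the preceding ones is the norm of some $GF$, where $F$ has leading coefficient $1$. This norm is at least the Mahler measure of $GF$, hence at least that of $G$, which is $\geq2^{-6}$. So $\sum|p_I|^2\geq2^{-12\#E'}$, and the sum has at most $2^{r^3}$ terms.

Undoing the rescalings and summing over $v$, we obtain
$$
\sum_v\log\max_I|p_I|_vA_v^{b(I)}\geq\#E'\sum_v\log\|G\|_{A,v}+b(E')\sum_v\log A_v-Cr^3 .
$$
The two bounds give $\sum_v\log\|G\|_{A,v}\leq n\sum_v\log A_v+C(L/r+1)$. It remains to apply the product formula to $g_{an}$.
\end{proof}

\begin{proposition}\label{plane}
Let $Y\subset X$ be an irreducible curve in a plane $\Pi$, with $t$ non-constant on $Y$. Then $\#(\RR\cap Y)\leq(C\Theta\hh)^{Cs}$. The factor $\Theta$ may be omitted if $\Pi$ contains one of the points $B_i$.
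\end{proposition}

\begin{proof}
We may assume that $Y\not\subset Z$, so its closure $\bar Y$ is a conic or a cubic. Put $h_0=\hh+h(\Pi)$. Apply Lemma \ref{large} in the coordinates $(x_1,x_2,t,1/t)$. It shows that all but $C^s$ points of $\RR\cap Y$ have $\|\Lambda(P)\|_1\leq L$, where $L=C_1h_0$ with $C_1$ absolute.

Let $r\geq6$ be an integer, and divide these points into $(Cr^2)^{4s}$ classes of diameter at most $L/r^2$. Put $\eta=L/r+\hh$. We claim that {\it if some class has more than $18r^2$ points, then}
\begin{equation}\label{claim}
h_0\leq C_2\Theta\eta,
\end{equation}
{\it with $C_2$ absolute, and with $1$ in place of $\Theta$ if $\Pi$ contains some $B_i$.}

The claim implies the proposition. Indeed, take $r$ to be the least integer $\geq\max(6,2C_1C_2\Theta)$. If no class has more than $18r^2$ points, we are done. Otherwise (\ref{claim}) gives $h_0=O(\Theta\hh)$. Then $t$ takes at most $(C\Theta\hh)^s$ values on the points considered, each at most three times.

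To prove the claim, fix $P_0$ in the large class and put $t_0=t(P_0)$, $\sigma=t/t_0$. Put $A_{i,v}=|x_i(P_0)|_v$ for $v\in S$, and $A_{i,v}=1$ otherwise. By Lemma \ref{local}, at every place
\begin{equation}\label{two}
\hbox{the product of the two smallest of $A_1,A_2,A_3$ is $\ll|t_0|$.}
\end{equation}
Let $G_i(\sigma,x_i)=0$ be the irreducible relation between $\sigma$ and $x_i$ on $Y$. Lemma \ref{relation} applies to $G_i$ with the weights $A_{i,v}$. Write $a\lesssim b$ if $a\leq e^{\gamma_v}b$ with $\gamma_v\geq0$ and $\sum_v\gamma_v=O(\eta)$. Since $t$ is non-constant on $Y$, the plane $\Pi$ meets $\ell_0$ in a single point $e=(e_1:e_2:e_3:0:0)$, and $e_1+e_2+e_3=0$.

\smallskip
{\it First case: $e$ is not one of the $B_i$.} Then $e_1e_2e_3\neq0$ and $e\notin\tilde X$. For each $i$, the forms $x_i,u,w$ are coordinates on $\Pi$. So $G_i$ is the equation of $Y$, of total degree $n=\deg Y$, and we may take it monic of degree $n$ in $x_i$. Lemma \ref{relation} gives $|g_{ab}|\lesssim A_i^{n-b}$ for its coefficients. Hence
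\begin{equation}\label{roots}
|x_i(Q)|\lesssim A_i\max\big(|u(Q)/t_0|,|w(Q)|\big)\qquad\hbox{for all }Q\in\bar Y(\bar k_v).
\end{equation}

For $v\notin S$ this says $\|Q\|\lesssim\max(|u(Q)|,|w(Q)|)$. If $\bar Y$ is a conic, the same bound holds on the residual line, which has height $O(\hh)$ and does not meet $\ell_0$. So it holds on all of $\Pi\cap\tilde X$.

There is a vector $Q\in\Pi(\bar k_v)$ with $\|Q\|\leq1$ and $|\Phi(Q)|\gg1$. To see this, let $F$ be the equation of $\Pi$ and consider $\Phi(F({\bf a}){\bf b}-F({\bf b}){\bf a})$ as a polynomial in the vectors ${\bf a},{\bf b}$. Its coefficients are cubic forms in $F$ without common zero, because $\tilde X$ contains no plane. By the Nullstellensatz, one of them is $\gg\|F\|^3$, and the assertion follows.

Write $\Phi(Q+ze)=e_1e_2e_3\prod_j(z-z_j)$. The vectors $Q+z_je$ lie on the cone over $\Pi\cap\tilde X$ and have the same $u,w$ as $Q$. So $|z_j|\,\|e\|\lesssim1$. Putting $z=0$, we find $\|e\|^3\lesssim|e_1e_2e_3|$ for $v\notin S$. Now (\ref{baker}) yields
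$$
h(e)=O(\Theta\eta).
$$

If $\bar Y$ is a conic, then $\Pi$ is spanned by $e$ and a line of $\tilde X$, and (\ref{claim}) follows. Suppose $\bar Y$ is a cubic. It contains the points $Q_l=\Pi\cap D_l$ and $Q'_l=\Pi\cap D'_l$, which we normalize by $w(Q_l)=1$ and $u(Q_l')=1$. At a given place, let $A_a$ be the smallest of the $A_i$. The difference $Q_1-Q_l$ is a multiple of $e$, and $x_l(Q_l)=0$. So (\ref{roots}) gives
$$
|x_l(Q_1)|=\frac{|e_l|}{|e_a|}\,|x_a(Q_1)-x_a(Q_l)|\lesssim A_a\frac{\|e\|}{|e_a|}.
$$
As $w(Q_1)=\sum_lx_l(Q_1)$, we get $\|Q_1\|\lesssim A_a\|e\|/|e_a|$. In the same way $\|Q_1'\|\lesssim A_a\|e\|/|t_0e_a|$. By (\ref{two}), at every place
$$
\|Q_1\|\,\|Q_1'\|\lesssim\big(\|e\|^3/|e_1e_2e_3|\big)^2 .
$$
Hence $h(Q_1)+h(Q_1')\leq6h(e)+O(\eta)$. Since $e,Q_1,Q_1'$ span $\Pi$, we obtain (\ref{claim}).

\smallskip
{\it Second case: $e=B_1$, say.} The conics of $\tilde X$ form twenty-seven pencils without base points. So those through $B_1$ are finite in number and have height $O(\hh)$, and we may suppose $\bar Y$ is not one of them. The plane has an equation $x_1=\alpha u+\beta w$ with $(\alpha,\beta)\neq(0,0)$. On it,
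$$
x_1=\xi:=\alpha t_0\sigma+\beta,\qquad x_2+x_3=\zeta:=(1-\alpha)t_0\sigma+1-\beta .
$$
For $i=2,3$, the restriction of $-\Phi$ to $\Pi$ is
\begin{equation}\label{quad}
\xi x_i^2-\big(\xi\zeta\pm(\mu_2-\mu_3)t_0\sigma\big)x_i+(\hbox{a polynomial in }\sigma).
\end{equation}
If $\bar Y$ is a cubic, this is $G_i$. If $\bar Y$ is a conic, the residual line passes through $B_1$, so its equation in $\Pi$ is $\alpha u+\beta w=0$, and $G_i$ is the quotient of (\ref{quad}) by $\xi$.

In both situations Lemma \ref{relation} gives $\|\xi\zeta\pm(\mu_2-\mu_3)t_0\sigma\|\lesssim\|\xi\|A_i$, where $\|\cdot\|$ is the maximum norm of the coefficients in $\sigma$. Therefore
$$
\|\zeta\|\lesssim\max\big(\min(A_2,A_3),\,|t_0|/\|\xi\|\big).
$$
Applied to $G_1=x_1-\xi$, the lemma gives $\|\xi\|\lesssim A_1$. By (\ref{two}), $\min(A_2,A_3)\ll\max(|t_0|^{1/2},|t_0|/A_1)$. Thus
\begin{equation}\label{zeta}
\|\zeta\|\lesssim\max\big(|t_0|^{1/2},\,|t_0|/\|\xi\|\big).
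\end{equation}

We deduce that $|\alpha|\lesssim1$ at every place. We may assume $\alpha\neq0$ and $|1-\alpha|\geq1$, so that $|\alpha t_0|\ll\|\zeta\|$. We may also assume $1\lesssim\|\zeta\|$, for the following reasons.
\begin{itemize}
\item If $\bar Y$ is a cubic, Lemma \ref{relation} applied to the coefficient $\alpha t_0$ of $\sigma x_2^2$ gives $|\beta|\lesssim|\alpha t_0|$. So $1\ll\max(|\beta|,|1-\beta|)\lesssim\|\zeta\|$.
\item If $\bar Y$ is a conic and $|1-\beta|\geq1$, then $\|\zeta\|\geq1$.
\item If $\bar Y$ is a conic and $|1-\beta|<1$, then $\beta\neq0$. The ratio $\alpha/\beta$ is determined by the residual line and has height $O(\hh)$. So already $|\alpha|\ll|\beta|\ll1$.
\end{itemize}
Now (\ref{zeta}) gives $\max(1,|\alpha t_0|)\lesssim\max(|t_0|^{1/2},1/|\alpha|)$. The left side is at least $1$ and at least $|\alpha t_0|^{1/2}$, so $|\alpha|\lesssim1$.

Inequality (\ref{zeta}) is invariant under $(\alpha,\beta,t_0)\mapsto(\beta,\alpha,1/t_0)$, and the same argument gives $|\beta|\lesssim1$. Hence $h(\Pi)=O(\eta)$, which proves the claim.
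\end{proof}

\noindent{\it Proof of Theorem \ref{count}}. The description of $Z$ follows from Theorem \ref{curves}, proved below. There are at most $e^{Cd\hh}$ points of height less than $C\hh$. The other points of $\RR$ lie on the $C^s$ curves of Proposition \ref{cover}, and each of these is covered by Proposition \ref{space} or \ref{plane}. So $\#\RR\leq e^{Cs\hh}(C\Theta\hh)^{Cs}$, which is the required bound.\qed

\medskip

\noindent{\it Proof of Theorem \ref{planes}}. On the points of height less than $C\hh$, the unit $t$ takes at most $(C\hh)^s$ values, and each value defines a plane. Among the $C^s$ curves of Proposition \ref{cover}, a planar one requires one plane. A non-planar one contains at most $(C\hh)^s$ points of $\RR$, by Proposition \ref{space}.\qed

\medskip

\noindent{\it Proof of Corollary \ref{lang}}. In view of the propositions, it remains to consider a conic or plane cubic $Y\not\subset Z$ whose plane contains no $B_i$. Its places at infinity number between three and six, and each is a zero or pole of $t$ of order at most three. So for $t_1\in\OS^*$ the cover $\tau^5=t/t_1$ of $Y$ has bounded genus, at least $2$. The smooth integral points of $Y$ lift to $k$-rational points on at most $5^s$ such covers. Under our assumption, \cite[Theorem 1.1]{chm} bounds the number of these points on each cover in terms of $k$ alone.\qed

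\section{Geometry of the exceptional curves}\label{geometry}

In this section the ground field is algebraically closed of characteristic zero, and $H$ is the class of a plane section. We first recall the Cayley--Salmon form of the equation.

\begin{lemma}\label{normal}
A smooth cubic surface with two plane sections consisting of six lines, no three concurrent, can be written in the form {\rm(\ref{X})}.
\end{lemma}

\begin{proof}
Let $u=0$ and $w=0$ be the planes. Their common line meets the surface in three points, each lying on one line of each section. Let $x_i=0$ be the plane spanned by the two lines through the $i$-th point. On each of the planes $u=0$, $w=0$, the equation of the surface is proportional to $x_1x_2x_3$. The two constants agree, as one sees on the common line. So the equation can be written $x_1x_2x_3=uwM$.

After scaling the $x_i$, their sum is a linear combination of $u$ and $w$. Both coefficients are nonzero, since neither triple of lines is concurrent. It remains to scale $u$ and $w$.
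\end{proof}

\noindent{\it Proof of Theorem \ref{curves}}. Lines and the curves in the table clearly have at most two places at infinity. Conversely, let $Y\subset\tilde X$ be the closure of a curve with at most two places at infinity, of degree $n$. Put $b_i=Y.D_i$ and $b_i'=Y.D'_i$, so that $\sum b_i=\sum b_i'=n$. For any line $\ell\subset\tilde X$, the system $|H-\ell|$ is a pencil of conics without base points. So $Y.(H-\ell)=0$ forces $n\leq2$.

\smallskip
{\it Conics.} Let $Y\in|H-\ell|$ be a smooth conic. Suppose first that $\ell$ is not one of the six lines. Then $Y$ meets two lines of each triangle, once each. So it passes either through a vertex of each triangle or through two of the $B_i$.

In the former case we choose $T$ with $t=T^2$. The vertices $V_1,V_2'$ lead to $(a_2)$, and $V_1,V_1'$ lead to $(c)$. If $Y$ passes through $B_2$ and $B_3$, then $t$ is constant. As $x_i=0$ is the tangent plane at $B_i$, the functions $x_2,x_3$ have opposite divisors and degree one, which gives $(e)$.

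Suppose next that $\ell=D_1$. Then $b_1=2$ and $b'_2=b_3'=1$. So $Y$ is tangent to $D_1$ and passes through $V_1'$. Its plane is $x_1=u$, and we get $(d)$.

\smallskip
{\it Curves of degree $n\geq3$.} If all the places lay above the $B_j$, then $Y$ would miss $D_i+D_i'$ for some $i$. This divisor belongs to a pencil of conics, so that is impossible. Hence one of the two planes carries exactly one place.

A place which is the only one on its plane must lie above a vertex, since otherwise $b_i=n$ or $b'_i=n$ for some $i$, and again $n\leq2$. A vertex lies on only one of the planes. It follows that there are exactly two places, one above a vertex of each triangle.

Say the first is $V_1$, so $(b_1,b_2,b_3)=(0,p,q)$ with $p+q=n$. A plane branch meeting the two axes with multiplicities $p,q$ has $\delta$-invariant at least $(p-1)(q-1)/2$, as follows by induction on blowing up. If $g$ is the geometric genus of $Y$, adjunction gives $Y^2\geq pq-1+2g$.

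The class
$$
R=Y-\tfrac p2(H-D_2)-\tfrac q2(H-D_3)
$$
is orthogonal to $D_1,D_2,D_3$, hence to $H$, and $Y^2=pq+R^2$. By the Hodge index theorem $R^2\leq0$. Therefore $g=0$ and $R^2\geq-1$.

The classes $2D_i'+D_i-H$ are also orthogonal to $D_1,D_2,D_3$, and have square $-4$. The Cauchy--Schwarz inequality on $H^\perp$, together with the same argument for the other triangle, gives
$$
|2b_i'+b_i-n|\leq2,\qquad|2b_i+b'_i-n|\leq2\qquad(i=1,2,3).
$$
In particular $b_1'\neq0$. So we may suppose that the second vertex is $V_2'$, and $(b_1',b_2',b_3')=(n-q',0,q')$. The inequalities then yield
$$
q,q'\in\{1,2\},\qquad n\leq2+2\min(q,q').
$$

Choose a birational parameter $T$ with $t=T^n$. By (\ref{mu}), the $x_i$ vanishing at a vertex are local equations for the sides through it. So the $x_i$ are polynomials in $T$ with sum $1+T^n$, and:
\begin{itemize}
\item $x_1$ has constant term $1$ and degree $q'$;
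\item $x_2$ is monic of degree $n$, and has order $n-q$ at $0$;
\item $x_3$ has degree $n-q'$, and has order $q$ at $0$.
\end{itemize}

If $q=q'=1$ we get $(a_3)$ or $(a_4)$. If $q\neq q'$, we may suppose by symmetry that $q=2$ and $q'=1$. The coefficient of $T$ in the sum forces $n=3$, and we get $(b)$.

If $q=q'=2$, then $4\leq n\leq6$, and the coefficients of $T$ and $T^{n-1}$ in the sum show that
$$
x_1=1+\alpha T^2,\qquad x_2=T^n+\beta T^{n-2},\qquad x_3=-\alpha T^2-\beta T^{n-2},\qquad\beta\neq0 .
$$
For even $n$ this parametrization is not birational. For $n=5$, the coefficient of $T$ in $M=x_1x_2x_3/t$ is $-\beta^2$, whereas it vanishes in $x_1,x_2,x_3,u$. So this case does not occur.

\smallskip
{\it Finiteness and the general surface.} Each of the conics above passes through one of the nine points $V_i,V_i',B_i$, so there are finitely many. For $(a_3)$, $(a_4)$, $(b)$, compare coefficients in $M=x_1x_2x_3/t$. The constant term gives $\alpha\beta=-\mu_1\neq0$. The coefficient of $T$, or of $T^2$ in the case $(a_4)$, then gives respectively
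$$
\beta^3=\mu_1(1-\mu_3),\qquad\beta^4=-\mu_1^2,\qquad\beta^3=-\mu_1\mu_2 .
$$
This leaves finitely many pairs $(\alpha,\beta)$.

Finally, each row of the table depends on two parameters. A curve of degree $\geq2$ on $X$ determines $M$, up to adding a multiple of the equation of its plane if it is planar. So the forms $M$ for which such a curve occurs depend on at most three parameters.\qed

\medskip

\noindent{\it Proof of Theorem 1 bis}. By \cite[Theorem 1 bis]{cz10}, the image lies in an algebraic curve. By Picard's theorem this curve has at most two places at infinity.\qed

\section{Infinite families of integral points}\label{families}

We now check that the exceptional set cannot be made smaller.

\begin{theorem}\label{sharp}
After enlarging $k$ and $S$, every component of $Z$ contains infinitely many integral points. There is a smooth surface {\rm(\ref{X})} over $\Q$ for which $Z$ contains a quartic curve.
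\end{theorem}

\begin{proof}
Each component is parametrized by Laurent polynomials in $T$, with $t$ a monomial. Enlarge $k$ and $S$ so that the nonzero coefficients are units and $\OS^*$ is infinite, and let $T$ run through $\OS^*$.

For the example take $M=x_1+x_2+x_3=u+w$. At a singular point, the five quantities $x_2x_3$, $x_1x_3$, $x_1x_2$, $w(2u+w)$, $u(u+2w)$ would be equal. If they vanish, all the coordinates vanish. Otherwise $x_1=x_2=x_3\neq0$ and $u=w=3x_1/2$, which gives $x_1^2=27x_1^2/4$. So the surface is smooth. It contains the quartic
$$
t=-T^4,\qquad x_1=1+T,\qquad x_2=T^3-T^4,\qquad x_3=-T-T^3,
$$
since on this curve $x_1+x_2+x_3=t+1$ and $x_1x_2x_3=t(t+1)$.
\end{proof}

\noindent{\bf Concluding remarks}. The size of the primes in $S$ enters the proof only through (\ref{baker}). For an unconditional bound $c^s$, one would have to count integral points on plane sections whose plane meets $\ell_0$ in an approximate solution, of large height, of the two-variable unit equation. Lemma \ref{relation} gives no contradiction there, and we do not know how to treat these sections without Theorem B.

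The assumption that no three lines are concurrent is needed in \cite{cz10} as well, where the theorem is deduced from a result on six lines of the plane in general position. Dropping it leads to a problem of a different kind. On the smooth surface $xy(x+y)=uw(u+w)$, each of the sections $u=0$, $w=0$ consists of three concurrent lines. The substitution $(x,y,t)=(\sigma\xi,\sigma\zeta,\sigma^3)$ turns the equation into $\xi\zeta(\xi+\zeta)=\sigma^3+1$, to be solved with $\sigma$ a unit. This is a cubic surface minus two {\it smooth} plane sections, and our arguments say nothing about it.

\end{document}
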